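# A short proof that frequency moments can be estimated with few state changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayaram, Woodruff and Zhou showed that the moment $F_p$ of an insertion-only stream can be $(1\pm\varepsilon)$-approximated in near-optimal space by an algorithm that changes its memory only $\tilde O_\varepsilon(n^{1-1/p})$ times. We give a short, self-contained proof for every real $p\ge1$ and unknown stream length. It rests on one lemma about sample-and-hold with a simple eviction rule. The proof also reduces the factor $\varepsilon^{-4-4p}$ in the space bound to $\varepsilon^{-3}$. Their heavy-hitters theorem follows from the same lemma.

## 1. Introduction

A stream of $m$ updates, each an item of $[n]$, defines a frequency vector $f$. Let $F_p=\|f\|_p^p=\sum_i f_i^p$.

We use the model of [JWZ]. The *state* of an algorithm is the memory it keeps between updates, and a *state change* is an update that alters this memory. The algorithm may draw fresh random variables at each update, but any randomness it reuses must be stored. It knows $n$. It does not know $m$ and has no free clock.

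Throughout, $p\ge1$ is a real constant, $\varepsilon\in(0,1)$, and constants in $O(\cdot)$ depend only on $p$. We assume $m\ge1$, since our algorithms output $0$ on the empty stream. Put

$$s=\min(p,2),\qquad S=n^{1-s/p},\qquad L=\log_2(2nm/\varepsilon).$$

Thus $S=1$ for $p\le2$, and $S=n^{1-2/p}$ for $p>2$.

### Previous results

The main theorem of Jayaram, Woodruff and Zhou [JWZ, Theorem 1.3] gives a one-pass $(1\pm\varepsilon)$-approximation of $F_p$ that succeeds with probability $2/3$. It uses

$$\tilde O_\varepsilon(n^{1-1/p})\ \text{state changes}\qquad\text{and}\qquad \varepsilon^{-4-4p}\,S\cdot\mathrm{polylog}(nm)\ \text{bits}.$$

The number of state changes given in their proof is $O(\varepsilon^{-2}n^{1-1/p}\log^4(nm))$. Their Theorem 1.1 estimates every $f_i$ to within $\frac\varepsilon2\|f\|_p$, in the same space and with $n^{1-1/p}\mathrm{poly}(\log(nm),1/\varepsilon)$ state changes. They also show that both problems need $\Omega(n^{1-1/p})$ state changes.

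To our knowledge, theirs is the only previous proof of these upper bounds. Later work [W+, §7.5.1] revisits the application to entropy.

### New results

**Theorem 1 (moments).** There is a one-pass algorithm whose output $\hat F$ satisfies $|\hat F-F_p|\le\varepsilon F_p$ with probability at least $0.9$. It makes $O(\varepsilon^{-2}n^{1-1/p}L^3)$ state changes and uses $O(\varepsilon^{-3}SL^4)$ bits.

**Theorem 2 (heavy hitters).** There is a one-pass algorithm whose output $\hat f$ satisfies $\|\hat f-f\|_\infty\le\frac\varepsilon2\|f\|_p$ with probability at least $0.8$. It makes $O\big((\varepsilon^{-1}n^{1-1/p}+\varepsilon^{-s-1}S)L^2\big)$ state changes and uses $O(\varepsilon^{-s}SL^4)$ bits.

As in [JWZ], the resource bounds hold with high probability, here at least $1-2^{-10L}$. If a polynomial upper bound on $m$ is known, they hold always. Since $S\le n^{1-1/p}$, the two theorems imply Theorems 1.3 and 1.1 of [JWZ].

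The main contribution is the proof. The argument of [JWZ] builds a heavy-hitters algorithm from a reservoir of random size, Morris counters, and pruning within age classes. It analyses that algorithm by frequency classes. It then applies the level-set method of [IW], with randomized boundaries and nested subsampling of the stream and the universe.

Our algorithm keeps one table of counters for each guess of $\|f\|_p$ and counts how many counters reach a threshold. It has no reservoir, Morris counters, age classes or level sets. The only tail bounds needed for Theorem 1 are Markov's and Chebyshev's, and no streaming result is used as a black box.

### Sources of the ideas

Sample-and-hold is due to [GM, EV]. Our eviction rule and its size bound are essentially those of Lossy Counting [MM], except that time advances only when the table is written. Random admission has been combined with other eviction rules in [BO, BEFK, SB].

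Scaling by $u^{-1/p}$ is precision sampling [AKO]; see [BVWY] for a version with $O(\varepsilon^{-2})$ copies of each item. Replacing an update by a Poisson number of copies appears, for example, in [CIW]. The greedy covering in Lemma 3(c) is the classical one from proofs of the maximal ergodic inequality.

The new steps are the eviction bound of Lemma 3(c) and its use to estimate $F_p$ directly.

## 2. Sample-and-hold with rent

The procedure $\mathrm{Hold}(b,K)$, for positive integers $b$ and $K$, reads a sequence of *tokens*, each labelled by a *key*. It keeps a table, initially empty. An entry consists of a key, a *count* and a *balance*.

> **On a token with key $v$,** toss a coin with heads probability $1/b$. If $v$ has no entry and the coin shows tails, do nothing. Otherwise *accept* the token:
>
> 1. If $v$ has no entry, create one with count $0$ and balance $0$.
> 2. Add $1$ to the count of $v$ and $K$ to its balance.
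> 3. Subtract $1$ from every other balance, and evict all entries with negative balance.

The state changes only when a token is accepted.

Let $z_v$ be the number of tokens with key $v$, and let $c_v$ be the final count of $v$, with $c_v=0$ if $v$ has no entry. Think of each key as having its own infinite sequence of coins, and let $G_v$ be the number of tails before its first head. The first $G_v$ tokens of $v$ are ignored, so

$$c_v\le (z_v-G_v)_+,\qquad\text{with equality if $v$ is never evicted.}\tag{1}$$

**Lemma 3.** Fix the token sequence, and put $\varphi_v=\min\{z_v/b,\ (z_v/b)^2\}$.

* **(a)** As long as at most $W\ge1$ tokens have been accepted, the table has at most $1+K\log_2W$ entries.
* **(b)** The expected number of accepted tokens is at most $b\sum_v\varphi_v$.
* **(c)** For each key $v$, $\ \Pr[v\text{ is ever evicted}]\le\frac1K\sum_{v'\ne v}\varphi_{v'}$.

*Proof.* (a) List the $r$ current entries from youngest to oldest, and let $\sigma_h$ be the sum of the first $h$ counts. Entry $h$ has earned $K(\sigma_h-\sigma_{h-1})$. It has paid $1$ for each token counted by a younger entry, so it has paid at least $\sigma_{h-1}$. Its balance is nonnegative, so $\sigma_h\ge(1+1/K)\sigma_{h-1}$. Since $\sigma_1\ge1$,

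$$W\ge\sigma_r\ge(1+1/K)^{r-1}\ge2^{(r-1)/K}.$$

(b) Call a key *marked* if at least one of its tokens gets heads. Only tokens of marked keys can be accepted. Key $v$ is marked with probability at most $\min(1,z_v/b)$, so

$$\mathbb E\big[z_v\,\mathbf 1\{v\text{ is marked}\}\big]\le b\varphi_v.\tag{2}$$

Now sum over $v$.

(c) Fix the coins of all keys other than $v$. Colour a token *red* if its key is marked and is not $v$, and let $R$ be the number of red tokens. Call a $v$-token *bad* if some interval of the sequence that starts at this token satisfies

$$\#\{\text{red tokens in the interval}\}>K\cdot\#\{v\text{-tokens in the interval}\}.$$

Which tokens are bad does not depend on the coins of $v$.

Suppose an entry of $v$ is evicted. During its lifetime it earned $K$ for every $v$-token and paid only for red tokens. Hence the token that created it is bad, and that token got heads.

There are at most $R/K$ bad tokens. To see this, take the first bad token and an interval witnessing it. Then take the first bad token after that interval and an interval witnessing it, and so on. These intervals are disjoint and cover all bad tokens. Together they contain at most $R$ red tokens, and therefore at most $R/K$ tokens of $v$.

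By a union bound, some bad token gets heads with probability at most $R/(bK)$. Finally, (2) gives $\mathbb ER\le b\sum_{v'\ne v}\varphi_{v'}$. ∎

## 3. Running the procedure at every scale

Both algorithms use the following scheme. Each key $v$ belongs to an item $i(v)\in[n]$ and has a weight $w_v>0$.

> For every $T\in\{1,2,4,\dots\}$, **run $T$** is a copy of $\mathrm{Hold}(b,K)$. When item $i$ arrives, for each key $v$ of $i$, send run $T$ a fresh $\mathrm{Poisson}(bw_v/T)$ number of tokens with key $v$. A run *freezes* permanently once it has accepted $W$ tokens.

A run occupies no memory until it accepts a token. All runs can be served at once: draw $\mathrm{Poisson}(2bw_v)$ tokens, and send each independently to run $T$ with probability $1/(2T)$.

**Cost.** In both applications, the parameters $b,K,W$, the weights and the number of keys are at most $\mathrm{poly}(2n/\varepsilon)$. The expected total number of tokens sent to runs $T\ge2^J$ is therefore at most $2^{-J}m\cdot\mathrm{poly}(2n/\varepsilon)$. By Markov's inequality, only the first $O(L)$ runs ever receive a token, except with probability $2^{-10L}$. Our proofs need only the runs $T\le8m$, so if a bound on $m$ is known, the higher runs can simply be omitted.

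Each run changes state at most $W$ times. By Lemma 3(a), it stores $O(KL)$ entries of $O(L)$ bits each. The total cost is

$$O(WL)\ \text{state changes}\qquad\text{and}\qquad O(KL^3)\ \text{bits}.\tag{3}$$

**Freezing.** We apply Lemma 3 to a run as it would proceed without freezing, conditionally on its token sequence. If it would accept at most $W$ tokens, then freezing does not affect its final table. The inequality in (1) holds in any case.

**Load.** Fix $T$ and the weights, and put $x_v=f_{i(v)}w_v/T$. Then $z_v\sim\mathrm{Poisson}(bx_v)$, so $z_v/b$ has mean $x_v$ and variance $x_v/b$. Since $1\le s\le2$,

$$\mathbb E\varphi_v\le\min\{x_v,\ x_v^2+x_v/b\}\le x_v^s+x_v/b.\tag{4}$$

We will sum (4) using Hölder's inequality, in the forms

$$\|f\|_s^s\le S\,\|f\|_p^s,\qquad \|f\|_1\le n^{1-1/p}\|f\|_p.\tag{5}$$

## 4. Proof of Theorem 1

We give each key the weight $u^{-1/p}$, with $u$ uniform in $(0,1]$. Without evictions, a key of item $i$ then reaches count $b$ with probability almost exactly proportional to $f_i^p$. So it suffices to count the keys that do.

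We obtain relative error $O(\varepsilon)$. Dividing $\varepsilon$ by a constant then gives the theorem.

### The algorithm

Let $k=\lceil100/\varepsilon^2\rceil$, let $P$ be a prime in $[nk,2nk]$, and put $H=1+\ln P$. Set

$$\ell=\Big\lceil p+\log_2\tfrac1\varepsilon+\tfrac{n^{1-1/p}}S\Big\rceil,\qquad b=2\ell,\qquad M=\lceil2kHS\rceil,$$

$$W=100\,bM,\qquad K=\lceil100M/\varepsilon\rceil.$$

Give each item $k$ keys, and identify the $nk$ keys with distinct residues modulo $P$. Store two independent uniform residues $\alpha,\beta$, and put

$$u_v=\frac{1+((\alpha v+\beta)\bmod P)}P,\qquad w_v=u_v^{-1/p}.$$

The $u_v$ are pairwise independent and uniform on $\{1/P,2/P,\dots,1\}$.

Run the scheme of Section 3. Let $N_T$ be the number of entries in the final table of run $T$ with count at least $b$. Output

$$\hat F=\max_T\ \frac{T^p}{C}\Big(\frac{N_T}k-\varepsilon\Big)_+.$$

Here $C=\mathbb E\,Y^{-p}$ is a normalizing constant that depends only on $b$ and $p$. The variable $Y$ is the position of the $(b+G)$-th point of a rate-$b$ Poisson process, where $G$ is independent of the process and distributed like $G_v$. Section 6 gives a formula for $C$.

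We have $W=O(\varepsilon^{-2}n^{1-1/p}L^2)$ and $K=O(\varepsilon^{-3}SL)$. So (3) gives the claimed resource bounds, and it remains to prove accuracy.

### Step 1: the probability of reaching the threshold

Fix $T$. Say that key $v$ *wins* if $z_v\ge b+G_v$, and let $N_T^*$ be the number of winners. By (1), $N_T\le N_T^*$.

For the analysis, give each key an independent rate-$b$ Poisson process on $(0,\infty)$. Let the $h$-th occurrence of $i(v)$ produce one token for each point in $\big((h-1)w_v/T,\ hw_v/T\big]$. This gives the tokens the correct distribution, and $z_v$ is the number of points in $(0,x_v]$.

Let $X_v\le Y_v$ be the positions of the $b$-th and the $(b+G_v)$-th points. They are independent of $u_v$, and $Y_v$ is distributed as $Y$. With $i=i(v)$,

$$v\text{ wins}\iff Y_v\le x_v\iff u_v\le\Big(\frac{f_i}{TY_v}\Big)^p.\tag{6}$$

The data of a key consist of $u_v$, its process and its coins. These data are pairwise independent across keys.

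The variable $X_v$ has a Gamma distribution, and $b=2\ell$, so

$$\mathbb E\,Y_v^{-\ell}\le\mathbb E\,X_v^{-\ell}=\frac{b^\ell}{(b-1)(b-2)\cdots(b-\ell)}\le2^\ell.\tag{7}$$

Since $p\le\ell$ and $\mathbb EY=(2b-1)/b<2$, Jensen's inequality gives

$$2^{-p}\le C\le\mathbb E\,X_v^{-p}\le2^p.\tag{8}$$

For all $y\ge0$ we have $\min(1,y^p)\ge y^p-y^\ell$, and hence

$$y^p-y^\ell-1/P\le\Pr[u_v\le y^p]\le y^p.$$

Apply this in (6) with $y=f_i/(TY_v)$, average over $Y_v$ using (7), and sum over the $nk\le P$ keys. Writing $\mu_T=CF_p/T^p$ and using $\|f\|_\ell\le\|f\|_p$, we get

$$k\mu_T-k\big(2\|f\|_p/T\big)^\ell-1\ \le\ \mathbb EN_T^*\ \le\ k\mu_T.\tag{9}$$

### Step 2: no run overestimates

By pairwise independence, $\operatorname{Var}N_T^*\le\mathbb EN_T^*\le k\mu_T$. By Chebyshev's inequality, the bound

$$|N_T^*-\mathbb EN_T^*|\le\varepsilon k(1+\mu_T)\tag{10}$$

fails with probability at most

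$$\frac{\mu_T}{\varepsilon^2k(1+\mu_T)^2}\le\frac{\min(\mu_T,1/\mu_T)}{100}.$$

The $\mu_T$ form a geometric sequence with ratio $2^{-p}\le\frac12$, so $\sum_T\min(\mu_T,1/\mu_T)\le4$. Thus, with probability at least $0.96$, (10) holds for all $T$ simultaneously.

In that event, (9) gives $N_T/k-\varepsilon\le(1+\varepsilon)\mu_T$ for every $T$. Therefore

$$\hat F\le(1+\varepsilon)F_p.$$

### Step 3: one run is accurate

Let $T$ be the power of two with $4\|f\|_p\le T<8\|f\|_p$. Since $2^{-\ell}\le\varepsilon$ and $\varepsilon k\ge1$, (9) gives

$$\mathbb EN_T^*\ge k(\mu_T-2\varepsilon).\tag{11}$$

Both $\mathbb Ew_v$ and $\mathbb Ew_v^s$ are at most $\mathbb E[1/u_v]=\sum_{j\le P}1/j\le H$. So by (4), (5) and the choice of $b$,

$$\sum_v\mathbb E\varphi_v\le kH\Big(\frac{\|f\|_s^s}{T^s}+\frac{\|f\|_1}{bT}\Big)\le kH\Big(S+\frac{n^{1-1/p}}b\Big)\le M.$$

By Lemma 3(b) and Markov's inequality, freezing affects this run with probability at most $bM/W=0.01$.

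Next we bound the number of winners that are evicted. Every winner has $z_v\ge b$, which means $X_v\le x_v$. Arguing as in (6) and using (8),

$$\sum_v\Pr[z_v\ge b]\le k\sum_i(2f_i/T)^p\le k.$$

The event $z_v\ge b$ is determined by the token sequence, and it is independent of $\varphi_{v'}$ for each $v'\ne v$. Lemma 3(c) therefore gives

$$\mathbb E\,\#\{v: z_v\ge b,\ v\text{ is ever evicted}\}\le\frac1K\sum_v\sum_{v'\ne v}\Pr[z_v\ge b]\ \mathbb E\varphi_{v'}\le\frac{kM}K\le\frac{\varepsilon k}{100}.$$

So with probability at least $0.99$, at most $\varepsilon k$ winners are ever evicted.

With probability at least $0.94$, the event of Step 2 holds, freezing has no effect on run $T$, and at most $\varepsilon k$ of its winners are evicted. By (1), every other winner is counted in $N_T$. Then (10) and (11) give

$$N_T\ge N_T^*-\varepsilon k\ge k\big((1-\varepsilon)\mu_T-4\varepsilon\big).$$

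Since $T^p/C\le16^pF_p$ by (8), we conclude that

$$(1+\varepsilon)F_p\ \ge\ \hat F\ \ge\ (1-\varepsilon)F_p-5\varepsilon\,T^p/C\ \ge\ \big(1-(1+5\cdot16^p)\varepsilon\big)F_p.\qquad∎$$

## 5. Proof of Theorem 2

Use the scheme of Section 3 with one key per item, each of weight $B=64/\varepsilon$. Set

$$b=\Big\lceil B+\frac{n^{1-1/p}}{SB^{s-1}}\Big\rceil,\qquad K=\lceil40SB^s\rceil,\qquad W=bK.$$

Independently, run Theorem 1 with accuracy $1/3$. With probability at least $0.9$, the number $\rho=(3\hat F/4)^{1/p}$ lies in $[\frac12\|f\|_p,\|f\|_p]$. Condition on such a value of $\rho$.

At the end of the stream, let $T$ be the power of two in $(2\rho,4\rho]$, so that $\|f\|_p\le T\le4\|f\|_p$. Estimate $f_i$ by $\frac TB\cdot\frac{c_i}b$, where $c_i$ is the final count of $i$ in run $T$.

In this run $x_i=Bf_i/T\le B\le b$. By (4) and (5),

$$\sum_i\mathbb E\varphi_i\le SB^s+n^{1-1/p}B/b\le2SB^s\le K/20.$$

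For a fixed item $i$, consider four failure events.

* Freezing affects the run. This has probability at most $1/20$, by Lemma 3(b) and Markov's inequality.
* Item $i$ is ever evicted. This has probability at most $1/20$, by Lemma 3(c).
* $G_i\ge4b$. This has probability $(1-1/b)^{4b}\le e^{-4}$.
* $|z_i/b-x_i|>4$. This has probability at most $x_i/(16b)\le1/16$, by Chebyshev's inequality.

With probability at least $4/5$, none of them occurs. Then (1) gives $|c_i/b-x_i|\le8$, so the estimate is within $8T/B\le\frac\varepsilon2\|f\|_p$ of $f_i$.

Run $O(\log 2n)$ independent copies of the scheme, all using the same $T$, and let $\hat f_i$ be the median of their estimates. By a Chernoff bound and a union bound, all $n$ medians are accurate with probability at least $0.99$. The vector $\hat f$ is zero outside the stored keys, so it needs no further space.

We have $K=O(\varepsilon^{-s}S)$ and $W=O(\varepsilon^{-1}n^{1-1/p}+\varepsilon^{-s-1}S)$. The Markov bound on the number of runs in Section 3 applies to all copies together. Multiplying (3) by the number of copies gives the claimed bounds for these copies.

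Finally, the call to Theorem 1 has constant accuracy, so its parameters satisfy $K=O(SL)$ and $W=O(n^{1-1/p}L)$. By (3), it fits within the same bounds. ∎

## 6. Two remarks on implementation

**The constant $C$.** Conditioning on $G$ gives

$$C=b^{p-1}\sum_{g\ge0}\Big(1-\frac1b\Big)^g\,\frac{\Gamma(b+g-p)}{\Gamma(b+g)}.$$

The Gamma ratio decreases in $g$. Hence the first $\lceil b\ln(1/\varepsilon)\rceil$ terms give $C$ to relative error $\varepsilon$, which suffices. The constant is needed only when the output is computed. Everything stored during the stream is an integer.

**Words written.** Our bounds on state changes also bound the number of words written to the state. Let $\tau$ be the number of tokens a run has accepted, and store $d=\text{balance}+\tau$ in place of each balance. Treat any entry with $d<\tau$ as a free slot. Accepting a token then modifies only $\tau$ and one entry.
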